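\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Su{\mathbb S^1}
\def\Hu{\mathcal H^1}
\def\Iz{\mathcal I_0}
\def\FQ{\mathcal F_Q}
\def\vphi{\varphi}
\def\eps{\varepsilon}

\title[Regularity of convex charged drops]{A short proof of the $C^{1,1}$-regularity of convex charged drops in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldman, Novaga and Ruffini proved that the planar convex bodies of given area which minimize the sum of the perimeter and the logarithmic energy have $C^{1,1}$ boundary. We give a short proof of this theorem, with a curvature bound depending only on an upper bound for the charge. A minimizer is compared with the union of the disks of radius $r$ that it contains, and one inequality shows that the two sets coincide when $r$ is small.
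\end{abstract}

\maketitle

\section{Introduction}

This note concerns the regularity of the solutions to
\begin{equation}\label{problem}
\min\left\{\FQ(E)\ :\ E\subset\R^2 \text{ convex body},\ |E|=1\right\},
\end{equation}
where $Q>0$ and
\[
\FQ(E):=P(E)+Q^2\,\Iz(E).
\]
A convex body is a compact convex set with non-empty interior, $|E|$ and $P(E)$ are its area and its perimeter, and
\[
\Iz(E):=\inf_{\mu}\int_{E\times E}\log\frac1{|x-y|}\,d\mu(x)\,d\mu(y),
\]
the infimum being taken over the probability measures on $E$. The functional $\Iz$ is non-increasing under inclusion and satisfies $\Iz(tE)=\Iz(E)-\log t$ for $t>0$. In particular, any other value of the area reduces to $1$ by a change of $Q$.

The energy $\FQ$ is the planar version of Rayleigh's model \cite{Ray} for a conducting drop with charge $Q$. Without the convexity constraint it is unbounded from below, as one sees by moving two disks far apart; see \cite{gnrI} for the ill-posedness of the models with Riesz kernels. Problem \eqref{problem} was introduced by Goldman, Novaga and Ruffini \cite{gnr}, who showed that it has solutions and that all of them are of class $C^{1,1}$. Our purpose is to give a simpler proof of this regularity theorem \cite[Theorems 1.2 and 4.4]{gnr}, in the following form.

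\begin{theorem}\label{main}
For every $Q>0$, each minimizer $E$ of \eqref{problem} has boundary of class $C^{1,1}$. More precisely, for every $Q_0>0$ there is $r=r(Q_0)>0$ such that, if $Q\le Q_0$, then $E$ is a union of disks of radius $r$ and its outer unit normal is $\frac1r$-Lipschitz on $\partial E$.
\end{theorem}

One of the lemmas also yields the rigidity statement \cite[Corollary 1.3]{gnr}, with an explicit range of charges.

\begin{corollary}\label{disks}
If $Q^2<2\sqrt\pi$, the minimizers of \eqref{problem} are exactly the disks of unit area.
\end{corollary}

\noindent
This is included only for completeness: Niebel \cite{Niebel} has shown that the sharp range is $Q^2\le3\sqrt\pi$.

The proof of regularity in \cite{gnr} penalizes the area constraint, establishes an $L^p$ bound with $p>2$ for the equilibrium density, and cuts small caps off the minimizer. Estimates of the resulting double integrals then give $C^{1,\beta}$, $C^{1,1/2}$ and finally $C^{1,1}$ regularity. As observed there, another route is the abstract theorem of Lamboley, Novruzi and Pierre \cite{LNP}, which requires the shape differentiability of $\Iz$. Ziener \cite{Ziener} recently proved this differentiability and followed that route for a related functional, again through an intermediate $C^{1,\beta}$ estimate. The $C^{1,1}$ theory of Lamboley and Prunier \cite{LP} holds in every dimension, for perturbations of the perimeter whose variation is controlled by the removed volume. Such a control is not available a priori for $\Iz$, because the equilibrium density blows up at corners.

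Here the competitor is the union $F$ of all the disks of radius $r$ contained in $E$, dilated to restore the area. The set $F$ is already of class $C^{1,1}$, so we only have to show that $E=F$. Let $\Delta P:=P(E)-P(F)$. Two inequalities of Minkowski type bound the loss of area and the increase of $\Iz$ by integrals over $\partial F$, and an exact identity relates these integrals to $r\Delta P$. Together with a barrier for the Green function of the complement of $F$, they give
\[
\Delta P\le C\left(r+Q^2r^{2\beta-1}\right)\Delta P
\]
for some $\beta>\frac12$. Hence $\Delta P=0$ for small $r$. No estimate on the equilibrium measure of $E$ is needed, and there is no penalization, shape derivative or bootstrap. We use no result from \cite{gnr}, and we rely only on the textbook facts stated at the beginning of Sections \ref{secex} and \ref{secpot}.

The ingredients have classical origins. Unions of disks of a fixed radius describe the isoperimetric and Cheeger subsets of a planar convex body \cite{SZ,KLR}. The identity in Lemma \ref{rounding} rests on Aleksandrov's lemma on Wulff shapes \cite[Section 7.5]{Schneider}, whose short proof we repeat. Lemma \ref{capacity} is not new: it also follows from the Brunn--Minkowski inequality for the logarithmic capacity \cite{Pom59,Borell,CC} and Hadamard's formula \cite[Proposition 10.1]{ALSV}. We prove it directly, by a mean value argument like the one behind the classical bound of capacity by perimeter \cite{PS}. Finally, the inequality $\beta>\frac12$ expresses that a convex corner is less singular than the tip of a slit, which is also the reason for $p>2$ in \cite{gnr}. Our contribution is to combine these facts into a single comparison.

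\section{Convex bodies and existence of minimizers}\label{secex}

In this section we fix the notation and bound the size of the sets of low energy. We write $B_r(y)$ for the closed disk of center $y$ and radius $r$, $B_r:=B_r(0)$, and $B$ for the centered disk of unit area. For a convex body $K$, we let $h_K(e):=\max_{x\in K}x\cdot e$, $e\in\Su$, be its support function, and $\nu_K$ its outer unit normal, which is unique at $\Hu$-almost every point of $\partial K$.

We recall three facts from \cite[Sections 4.2, 5.1 and 7.2]{Schneider}, valid for all planar convex bodies $K$ and $L$. They are Cauchy's formula
\begin{equation}\label{cauchy}
P(K)=\int_{\Su}h_K\,d\Hu,
\end{equation}
Steiner's formula, which states that for $r>0$ and $\psi\in C(\Su)$,
\begin{equation}\label{steiner}
\int_{\partial(K+B_r)}\psi(\nu_{K+B_r})\,d\Hu=\int_{\partial K}\psi(\nu_K)\,d\Hu+r\int_{\Su}\psi\,d\Hu,
\end{equation}
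and Minkowski's inequality
\begin{equation}\label{minkowski}
\int_{\partial K}h_L(\nu_K)\,d\Hu\ge2\sqrt{|K|\,|L|},\qquad\text{with equality if } L=K.
\end{equation}

\begin{lemma}\label{size}
For every $Q_0>0$ there are $0<\rho<R$ such that, if $Q\le Q_0$, every convex body $E$ with $|E|=1$ and $\FQ(E)\le\FQ(B)$ satisfies $B_\rho\subset E\subset B_R$ after a translation.
\end{lemma}

\begin{proof}
The diameter of $E$ is at most $P(E)$, so that $\Iz(E)\ge-\log P(E)$ and
\[
P(E)\le P(B)+Q_0^2\,\big|\Iz(B)+\log P(E)\big|.
\]
Hence $P(E)\le R$ for some $R=R(Q_0)>1$. The level sets of the distance to $\partial E$ in $E$ bound convex subsets of $E$, so their length is at most $R$. By the coarea formula, $1=|E|$ is at most $R$ times the inradius of $E$. Thus $E$ contains a disk of radius $\rho:=1/R$, whose center we take as the origin.
\end{proof}

\begin{proposition}
Problem \eqref{problem} has a minimizer for every $Q>0$.
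\end{proposition}

\begin{proof}
By Lemma \ref{size} and Blaschke's selection theorem, there is a minimizing sequence $E_n$ converging in the Hausdorff distance to a convex body $E\supset B_\rho$. For every $\eps\in(0,1)$ and large $n$ we have $(1-\eps)E\subset E_n\subset(1+\eps)E$. By monotonicity and scaling, the area, the perimeter and $\Iz$ pass to the limit.
\end{proof}

\section{Two estimates for the logarithmic potential}\label{secpot}

In this section we identify $\R^2$ with $\C$. For a convex body $K$, let $\vphi_K$ be the conformal map from $\{|z|>1\}$ onto $\C\setminus K$ with $\vphi_K(z)=c(K)z+O(1)$ at infinity and $c(K)>0$. The number $c(K)$ is the logarithmic capacity of $K$, that is, $c(K)=e^{-\Iz(K)}$ \cite[Theorem 5.2.3]{Ransford}. By Carath\'eodory's theorem, $\vphi_K$ extends to a homeomorphism between the closures. The Green function $g_K:=\log|\vphi_K^{-1}|$ is positive and harmonic in $\C\setminus K$, vanishes on $\partial K$, and equals $\log|z|+O(1)$ at infinity.

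If $\partial K$ is of class $C^{1,1}$, then by Kellogg's theorem $\vphi_K'$ extends continuously and without zeros to $\{|z|\ge1\}$. (For both extension theorems see \cite[Theorems 2.6 and 3.5]{Pom92}, applied after an inversion.) In this case $g_K$ is $C^1$ up to the boundary, and at the point $\vphi_K(z)$, $|z|=1$, we have
\begin{equation}\label{boundary}
\nu_K=\frac{z\vphi_K'(z)}{|\vphi_K'(z)|}\qquad\text{and}\qquad|\nabla g_K|=\partial_{\nu_K}g_K=\frac1{|\vphi_K'(z)|}.
\end{equation}

The first estimate compares the energies of two convex bodies, of which only one has to be regular.

\begin{lemma}\label{capacity}
Let $E$ and $F$ be convex bodies, with $\partial F$ of class $C^{1,1}$. Then
\[
\Iz(F)-\Iz(E)\le\frac1{2\pi}\int_{\partial F}(h_E-h_F)(\nu_F)\,|\nabla g_F|^2\,d\Hu.
\]
\end{lemma}

\begin{proof}
The function $\vphi_E(z)/(z\vphi_F'(z))$ is holomorphic in $\{|z|>1\}$, continuous up to the unit circle, and tends to $c(E)/c(F)$ at infinity. We take real parts in the mean value formula, and use \eqref{boundary} and $\vphi_E(z)\in E$ for $|z|=1$. This gives
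\[
\frac{c(E)}{c(F)}=\frac1{2\pi}\int_{|z|=1}\frac{\vphi_E(z)\cdot\nu_F(\vphi_F(z))}{|\vphi_F'(z)|}\,|dz|
\le\frac1{2\pi}\int_{\partial F}h_E(\nu_F)\,|\nabla g_F|^2\,d\Hu,
\]
where the dot is the scalar product of $\R^2$. With $F$ in place of $E$ this is an equality, and its left-hand side is $1$. Subtracting and using
\[
\Iz(F)-\Iz(E)=\log\frac{c(E)}{c(F)}\le\frac{c(E)}{c(F)}-1,
\]
we obtain the claim.
\end{proof}

The second estimate bounds the weight $|\nabla g_F|$.

\begin{lemma}\label{barrier}
Given $0<\rho<R$, there are $\beta>\frac12$ and $C>0$ with the following property. If a convex body $F$ with $C^{1,1}$ boundary satisfies $B_\rho\subset F\subset B_R$ and is a union of disks of radius $r\le\rho/3$, then
\[
|\nabla g_F|\le Cr^{\beta-1}\qquad\text{on }\partial F.
\]
\end{lemma}

\begin{proof}
Set
\[
\delta:=\frac\rho R,\qquad\beta:=\frac{\pi}{2\pi-\delta}\in\Big(\frac12,1\Big),\qquad m:=\cos\big(\beta(\pi-\delta)\big).
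\]
Since $\beta(\pi-\delta)<\pi/2$, we have $m>0$. Fix $x\in\partial F$ and a disk with $x\in B_r(y)\subset F$. Then $|x-y|=r$ and $\nu_F(x)=(x-y)/r$. As $|x|\ge\rho$, the number $\ell:=|y|$ satisfies $2r\le2\rho/3\le\ell\le R$. After a rotation we may assume that $y=\ell$, and we use the polar coordinates $z=y+se^{i\theta}$, $|\theta|\le\pi$.

If $|\theta|\ge\pi-\delta$, then $|y+\ell e^{i\theta}|\le\ell(\pi-|\theta|)\le\rho$. By convexity, $F$ therefore contains the sector $\{s\le\ell,\ |\theta|\ge\pi-\delta\}$. It follows that the open set $U:=\{s<\ell\}\setminus F$ satisfies
\[
\overline U\subset\{r\le s\le\ell,\ |\theta|\le\pi-\delta\}.
\]
The function
\[
w:=\big(s^\beta-r^{2\beta}s^{-\beta}\big)\cos(\beta\theta)
\]
is thus harmonic in $U$, and continuous and non-negative on $\overline U$.

We compare $g_F$ with $w$ on $\partial U\subset\partial F\cup\{s=\ell\}$. On $\partial F$ we have $g_F=0$. Since $B_\rho\subset F$, the maximum principle gives $g_F(z)\le\log(|z|/\rho)$ outside $F$. Hence on $\partial U\cap\{s=\ell\}$, where $|z|\le2R$ and $(r/s)^{2\beta}\le\frac12$,
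\[
g_F\le\log\frac{2R}\rho\qquad\text{and}\qquad w\ge\frac m2\,\ell^\beta\ge\frac m2\Big(\frac{2\rho}3\Big)^\beta.
\]
Therefore $g_F\le Aw$ on $\partial U$, and so in $U$, for a constant $A=A(\rho,R)$. Both functions vanish at $x$, and $x+\tau\nu_F(x)\in U$ for small $\tau>0$. Differentiating at $\tau=0$, we find
\[
|\nabla g_F(x)|\le A\,\partial_sw(x)\le2A\beta\,r^{\beta-1}.\qedhere
\]
\end{proof}

\section{$C^{1,1}$-regularity of minimizers}\label{secreg}

In this section we prove Theorem \ref{main}. We first describe the competitor.

\begin{lemma}\label{rounding}
Let $E\supset B_\rho$ be a convex body, let $0<r<\rho$, and let $F$ be the union of all the disks of radius $r$ contained in $E$. Then $F$ is a convex body with $B_\rho\subset F\subset E$, its boundary is of class $C^{1,1}$, the normal $\nu_F$ is $\frac1r$-Lipschitz, and
\begin{equation}\label{identity}
\int_{\partial F}(h_E-h_F)(\nu_F)\,d\Hu=r\big(P(E)-P(F)\big).
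\end{equation}
\end{lemma}

\begin{proof}
The set of centers $D:=\{y:B_r(y)\subset E\}$ is a convex body containing $B_{\rho-r}$, and $F=D+B_r$. Let $d$ be the distance to $D$ and $\Pi$ the nearest point projection onto $D$. Since $D$ is convex, $\nabla(d^2/2)=\mathrm{id}-\Pi$ is $1$-Lipschitz. Thus $\partial F=\{d=r\}$ is a regular level set of a $C^{1,1}$ function, and $\nu_F=(\mathrm{id}-\Pi)/r$ is $\frac1r$-Lipschitz.

Let $y\in\partial D$. The disk $B_r(y)$ contains a point $p\in\partial E$, since otherwise $y$ would be interior to $D$. If $e$ is an outer unit normal to $E$ at $p$, then
\[
h_E(e)=p\cdot e\le y\cdot e+r\le h_D(e)+r=h_F(e)\le h_E(e).
\]
All these inequalities are equalities, so $e$ is an outer normal to $D$ at $y$ and $h_E(e)=h_F(e)$. Hence $(h_E-h_F)(\nu_D)=0$ almost everywhere on $\partial D$. Now \eqref{identity} follows from \eqref{steiner}, with $K=D$ and $\psi=h_E-h_F$, and from \eqref{cauchy}.
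\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Q\le Q_0$ and let $E$ be a minimizer. By Lemma \ref{size} we may assume that $B_\rho\subset E\subset B_R$, where $\rho$ and $R$ depend only on $Q_0$. Let $\beta>\frac12$ and $C$ be given by Lemma \ref{barrier}, and fix $r=r(Q_0)\in(0,\rho/3]$ so small that
\begin{equation}\label{choice}
\frac r\rho+\frac{Q_0^2C^2}{2\pi}\,r^{2\beta-1}<1.
\end{equation}
Let $F$ be as in Lemma \ref{rounding}. It suffices to prove that $E=F$. Note that $h_E\ge h_F$, and set
\[
\Delta P:=P(E)-P(F)\ge0,\qquad t:=\sqrt{|E|/|F|}\ge1.
\]

\smallskip
{\it Step 1 (Area estimate).} Since $h_F\ge\rho$, we have $2|F|=\int_{\partial F}h_F(\nu_F)\,d\Hu\ge\rho P(F)$. By \eqref{identity} and \eqref{minkowski},
\begin{equation}\label{area}
r\Delta P\ge2\sqrt{|E|\,|F|}-2|F|=2|F|(t-1)\ge\rho\,(t-1)P(F).
\end{equation}

\smallskip
{\it Step 2 (Logarithmic energy estimate).} Lemmas \ref{capacity} and \ref{barrier} and the identity \eqref{identity} give
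\begin{equation}\label{energy}
\Iz(F)-\Iz(E)\le\frac{C^2}{2\pi}\,r^{2\beta-2}\int_{\partial F}(h_E-h_F)(\nu_F)\,d\Hu=\frac{C^2}{2\pi}\,r^{2\beta-1}\Delta P.
\end{equation}

\smallskip
{\it Step 3 (Comparison).} The convex body $tF$ has unit area, and $\Iz(tF)\le\Iz(F)$. The minimality of $E$ gives $\FQ(E)\le tP(F)+Q^2\Iz(F)$, so that by \eqref{area} and \eqref{energy},
\[
\Delta P\le(t-1)P(F)+Q^2\big(\Iz(F)-\Iz(E)\big)\le\left(\frac r\rho+\frac{Q_0^2C^2}{2\pi}\,r^{2\beta-1}\right)\Delta P.
\]
In view of \eqref{choice}, $\Delta P=0$. Since $h_E-h_F$ is continuous and non-negative, \eqref{cauchy} shows that $h_E=h_F$, that is, $E=F$.
\end{proof}

\begin{remark}
Local minimizers for the Hausdorff distance are of class $C^{1,1}$ as well. Indeed, the argument applies to any $\rho$ and $R$ with $B_\rho\subset E\subset B_R$, and $(1-r/\rho)E\subset F\subset E$ by convexity, so that $tF\to E$ as $r\to0$.
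\end{remark}

\section{Minimality of the disk for small charge}

We conclude by applying Lemma \ref{capacity} with $F=B$.

\begin{proof}[Proof of Corollary \ref{disks}]
The disk $B$ has radius $a=1/\sqrt\pi$, and $|\nabla g_B|=1/a$ on $\partial B$. For a convex body $E$ of unit area, Lemma \ref{capacity} and \eqref{cauchy} yield
\[
\Iz(B)-\Iz(E)\le\frac1{2\pi a}\int_{\Su}(h_E-h_B)\,d\Hu=\frac{P(E)-P(B)}{2\sqrt\pi}.
\]
Therefore
\[
\FQ(E)-\FQ(B)\ge\left(1-\frac{Q^2}{2\sqrt\pi}\right)\big(P(E)-P(B)\big).
\]
If $Q^2<2\sqrt\pi$, the isoperimetric inequality shows that the right-hand side is positive unless $E$ is a disk.
\end{proof}

\end{document}
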